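\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}\newcommand{\fk}{\mathfrak k}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
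\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\Firr}{F^{\mathrm{irr}}}\newcommand{\Gad}{G_{\mathrm{ad}}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Irregular Hodge filtrations of $\theta$-connections]{Irregular Hodge filtrations of $\theta$-connections and other rigid isoclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 32C38, 14D07, 17B70}
\keywords{Irregular Hodge filtration, twistor $\cD$-modules, rigid connections, stable gradings}

\begin{abstract}
We determine the irregular Hodge filtration of every cohomologically rigid $\theta$-connection, for all simple groups and in all representations. More generally, we treat every cohomologically rigid $G$-connection on $\Gm$ with a homogeneous elliptic singularity at infinity and a regular singularity with real exponents at the origin. We describe its twistor $\cD$-module explicitly, and we show that the filtration is given by the difference of two points of an apartment, divided by the slope.
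\end{abstract}
\maketitle

\section{Introduction}

The irregular Hodge filtration goes back to Deligne, and was developed for twisted de Rham cohomology by Yu and by Esnault, Sabbah and Yu (see \cite{ESY}). Sabbah \cite{Sa} extended it to a class of Mochizuki's integrable twistor $\cD$-modules. An irreducible connection carries at most one such filtration, up to a real shift, so the resulting Hodge numbers are invariants of the differential equation. They are hard to read off from the equation, because the twistor structure comes from a harmonic metric. For confluent hypergeometric equations they were computed in \cite{CDS,CDRS,SY,QX}. For an arbitrary simple group, Qin, Sevenheck and Spacek \cite{QSS} treated the rigid connection of Frenkel and Gross \cite{FG}. Its Hodge numbers in a representation are the multiplicities of the eigenvalues of $\rho^\vee$, the half sum of the positive coroots.

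The Frenkel--Gross connection is the first of Yun's $\theta$-connections (see \cite{Ch}), which are attached to the stable gradings of a simple Lie algebra $\fg$. An inner grading of order $m$ is defined by a point $x$ of the fundamental alcove. A stable vector $X$ of degree one then gives the connection
\[
d+X(t)\frac{dt}{t},\qquad X(t)=t^{1/m}\Ad(t^{-x})X\in\fg[t].
\]
These connections occur as Langlands parameters of epipelagic representations (\cite{Yun,CY}), and their Frobenius structures are studied in \cite{XY}. Together with the Airy and Coxeter connections of \cite{KS}, they belong to the isoclinic connections of Jakob and Yun \cite{JY}. To our knowledge, their irregular Hodge numbers have been known only in the cases which reduce to Frenkel--Gross or hypergeometric connections. They are usually not rigid as vector bundles, so that the existence theorem \cite[Thm.~0.7]{Sa} does not apply. Moreover, their Hodge numbers need not agree with the numbers given by the monodromy weight filtration (see Remark~\ref{rem:so7}).

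In this paper we solve the problem for all cohomologically rigid $\theta$-connections. In every representation, the irregular Hodge filtration is the filtration by the eigenvalues of the cocharacter $mx$, so it is given by the Kac coordinates of the grading (Theorem~\ref{thm:theta}). This is a special case of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}. There we consider any cohomologically rigid connection with real exponents at $0$ and with a homogeneous elliptic singularity of slope $\nu$ at $\infty$. Its two singular points determine points $y$ and $x$ of a common apartment. We prove that it underlies a variation of irregular Hodge structure, whose filtration is defined by
\[
\mu=\frac{x-y}{\nu}.
\]
For the slopes $d/h$, where $h$ is the Coxeter number, this becomes $\mu=(\rho^\vee-hy)/d$, with $y$ the point of the fundamental alcove representing the monodromy (Theorem~\ref{thm:coxeter}). We do not treat irregular types with terms of lower order. Such terms cannot occur for the slopes $1/m$.

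The proof starts from an explicit Higgs bundle which is homogeneous under rotation. We show that it is polystable, and that its twistor $\cD$-module has a presentation involving finitely many unknown elements of $\fg$. Rigidity amounts to a surjectivity property of $\ad X$, which allows us to remove these elements. The link between rigidity, circle actions and Hodge structures is due to Simpson \cite{Si92}. Mochizuki \cite{Mo14} used homogeneous harmonic bundles in this way for cyclic Higgs fields in type $A$, and moduli spaces of Higgs bundles and connections of the present kind are constructed in \cite{BBMY}. In the last step we read the $V$-filtration of the rescaled module from a Birkhoff normal form, following \cite{CDS,CDRS}.

\section{Some results on graded Lie algebras and isoclinic connections}

Let $\fg$ be a complex semisimple Lie algebra with root system $\Phi$, simply connected group $G$ and adjoint group $\Gad$. Let $\theta$ be an automorphism of $\fg$ of finite order. For $k\in\Q$, we write $\fg_k$ for its eigenspace with eigenvalue $e^{2\pi ik}$, and we use the same notation for any space on which $\theta$ acts. If $\mu\in\fg$ is semisimple with real eigenvalues and $V$ is a representation of $G$, we denote by $V(p)$ the eigenspace of $\mu$ for $p\in\R$, and we put $F_pV=\bigoplus_{p'\le p}V(p')$.

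\begin{definition}\label{def:datum}
A \emph{graded datum} $(\theta,\nu,X,\mu)$ consists of $\theta$, a rational number $\nu>0$, and
\begin{enumerate}[(i)]
\item a regular semisimple element $X\in\fg_\nu$, whose centralizer $\fc$ satisfies $\fc_0=0$;
\item a semisimple element $\mu\in\fg_0$ with real eigenvalues, such that $X\in F_1\fg$.
\end{enumerate}
We denote by $N$ the component of $X$ in $\fg(1)$.
\end{definition}

A \emph{$\theta$-module} is a representation $V$ of $G$ with an automorphism of finite order, also written $\theta$, such that $\theta(Av)=\theta(A)\theta(v)$ for $A\in\fg$. A graded datum and a $\theta$-module give a connection on $\Gm$, namely
\begin{equation}\label{eq:H}
\cH_V=\bigoplus_{k\in\Q}t^kV_k,\qquad \nabla=d+\nu\,(t^\nu X-\mu)\frac{dt}{t}.
\end{equation}
Suppose that $\theta=\exp(2\pi i\ad x)$, for a rational element $x$ of a Cartan subalgebra $\ft$ containing $\mu$. Then every representation is a $\theta$-module, and multiplication by $t^x$ identifies $V[t^{\pm1}]$ with $\cH_V$. In this trivialization
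\begin{equation}\label{eq:inner}
\nabla=d+\bigl(y+\nu X(t)\bigr)\frac{dt}{t},\qquad y=x-\nu\mu,\quad X(t)=t^\nu\Ad(t^{-x})X.
\end{equation}

Fix a graded datum. For $k\in\Q$ we put
\[
\fq_k=\fg_k\cap F_{k/\nu}\fg,\quad \fq_k^+=\fg_k\cap F_{<k/\nu}\fg,\quad
\fl_k=\fg_k\cap\fg(k/\nu),\quad \fq'_k=\fq_k^++[N,\fl_{k-\nu}].
\]
Then $\fq=\bigoplus t^k\fq_k$ is a Lie algebra and $\bigoplus t^k\fq_k^+$ is an ideal. The quotient is $\fl=\bigoplus\fl_k$, the fixed subalgebra of the semisimple automorphism $\theta\exp(-2\pi i\nu\ad\mu)$. We write $Y\mapsto\bar Y$ for the reduction $\fq\to\fl$, and $\fl^N$ for the centralizer of $N$ in $\fl$. In the situation of \eqref{eq:inner}, the root space of an affine root $a$ has degree $k=a(x)$, and it lies in $\fq$ if and only if $a(y)\ge0$.

We have $[X,\fq_k]\subset\fq'_{k+\nu}$. For the Killing form, $\fc^\perp=[X,\fg]$, and the annihilator of $\fq_k^+$ in $\fg_{-k}$ is $\fq_{-k}$. For $k<0$ the elements of $\fq_k$ are nilpotent. Since $\fc_0=0$, it follows that
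\begin{equation}\label{eq:inj}
\fc\cap\fq_k=0\qquad\text{for }k\le0.
\end{equation}

\begin{lemma}\label{lem:count}
We have $\dim\fl^N\le\nu|\Phi|$. Equality holds if and only if
\begin{equation}\label{eq:surj}
[X,\fq_{j-\nu}]=\fq'_j\quad\text{for }j\le0,\qquad
[X,\fq_{j-\nu}]=\fq'_j\cap\fc^\perp\quad\text{for }0<j<\nu.
\end{equation}
\end{lemma}
\begin{proof}
Put $c_k=\dim\fc_k$ and $n_k=\dim\fg_k-c_k$. Both are even functions of $k$. Since $\ad X$ is bijective on $\fc^\perp$, the function $n_k$ has the period $\nu$ as well as the period $1$. Its sum over a half-open interval of length $\nu$ is therefore $\nu|\Phi|$. Let $c_k^+=c_k$ for $k>0$ and $c_k^+=0$ otherwise, and define
\[
\varepsilon_k=(\dim\fq'_{k+\nu}-c^+_{k+\nu})-(\dim\fq_k-c_k^+).
\]
The number $\dim\fq_k-c_k^+$ is $0$ for $k\ll0$ and $n_k$ for $k\gg0$. Moreover $\sum_k\dim\fq_k/\fq'_k=\dim\fl^N$. Summing over $k$, we get
\begin{equation}\label{eq:sum}
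\sum_k\varepsilon_k=\nu|\Phi|-\dim\fl^N.
\end{equation}
Let $r_k$ be the rank of $\ad N$ on $\fl_k$, so that $r_k=r_{-k-\nu}$ by duality. From $\dim\fq_k=\dim\fg_k-\dim\fq^+_{-k}$ and $c_k=c_k^++c_{-k}^+$ we obtain
\[
\varepsilon_k=(\dim\fq^+_{k+\nu}-c^+_{k+\nu})+(\dim\fq^+_{-k}-c^+_{-k})+r_k-n_k .
\]
Hence $\varepsilon_k=\varepsilon_{-k-\nu}$, and it is enough to consider $k<0$. Put $j=k+\nu$. By \eqref{eq:inj}, $\ad X$ is injective on $\fq_k$. If $j\le0$, then $\varepsilon_k$ is the codimension of $[X,\fq_k]$ in $\fq'_j$. If $j>0$, the projection $\fq'_j\to\fc_j$ along $\fc^\perp$ is surjective, because an element of $\fc_{-j}$ orthogonal to $\fq'_j$ lies in $\fq_{-j}$ and so vanishes. Then $\varepsilon_k$ is the codimension of $[X,\fq_k]$ in $\fq'_j\cap\fc^\perp$. Thus all the $\varepsilon_k$ are nonnegative, and both assertions follow from \eqref{eq:sum}.
\end{proof}

We call the datum \emph{rigid} if $\dim\fl^N=\nu|\Phi|$. Recall that a connection is cohomologically rigid if the middle extension to $\PP^1$ of its adjoint connection has no cohomology. Suppose that the adjoint connection is regular at $0$ and has no nonzero formal horizontal section at $\infty$. By the Euler characteristic formula (see \cite{FG}), rigidity then means that its irregularity at $\infty$ equals the dimension of the invariants of its monodromy at $0$. For $\cH_\fg$ these two numbers are $\nu|\Phi|$ and $\dim\fl^N$. So a datum is rigid if and only if its connection is cohomologically rigid.

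\begin{lemma}\label{lem:normal}
Let the datum be rigid, and let $Y=\sum_{k<\nu}t^kY_k\in\fq$. Suppose that $\ad(N+\bar Y)$ and $\ad N$ are similar in $\End(\fg)$, and that the irregular type at $\infty$ of
\begin{equation}\label{eq:withY}
d+\nu\,(t^\nu X+Y-\mu)\frac{dt}{t}
\end{equation}
is $t^\nu X$. The latter condition is automatic if $Y_k=0$ for $k>0$. Then \eqref{eq:withY} is carried to \eqref{eq:H} by a finite product of gauge transformations $\exp(t^kZ)$, with $k<0$ and $Z\in\fq_k$. If $Y$ has only degrees in $\nu\Z$, only $k\in\nu\Z$ are needed.
\end{lemma}
\begin{proof}
Let $j$ be the largest index with $Y_j\ne0$. For $\epsilon>0$, the element
\begin{equation}\label{eq:curve}
\epsilon^{\nu}\Ad(\epsilon^{-\nu\mu})(N+\bar Y)=N+\sum_k\epsilon^{\nu-k}\bar Y_k
\end{equation}
has the same Jordan type on $\fg$ as $N$. A conjugacy class is smooth, so $\ad\bar Y_j$ is tangent to the class of $\ad N$, that is, it lies in $[\ad N,\End(\fg)]$. The subspace $\ad\fl$ has an $\fl$-stable complement in $\End(\fg)$. Hence $\bar Y_j\in[N,\fl]$, and $Y_j\in\fq'_j$. If $j>0$, the projection of $Y_j$ to $\fc$ is a nonzero multiple of the coefficient of $t^j$ in the irregular type, so it vanishes. In either case \eqref{eq:surj} gives $Y_j=[X,Z]$, with $Z\in\fq_k$ and $k=j-\nu$.

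Conjugating by $\exp(t^kZ)$ removes $Y_j$ and otherwise adds only elements of $\fq$ of degree less than $j$. Since $(k-\nu\ad\mu)Z\in\fq_k^+$, the element $N+\bar Y$ is replaced by its conjugate under $\exp\bar Z$. The hypotheses are thus preserved. The degrees lie in a discrete set and $\fq_k=0$ for $k\ll0$, so the process terminates.
\end{proof}

We now characterize the connections \eqref{eq:inner} by their local properties.

\begin{definition}\label{def:class}
A $\Gad$-connection on $\Gm$ is \emph{homogeneous elliptic of slope $\nu$} at $\infty$ if the following holds. Over some $\C(\!(t^{-1/e})\!)$ it is isomorphic to $d+X_0\,d(t^\nu)+\kappa\,dt/t$, with $X_0$ regular semisimple and $[X_0,\kappa]=0$, and its adjoint connection has no nonzero horizontal section over $\C(\!(t^{-1})\!)$. It has \emph{real exponents} at $0$ if it is regular singular there and the eigenvalues of its monodromy on $\fg$ have modulus one.
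\end{definition}

If the slope is $1/m$, homogeneity follows from the regularity of the leading term. Indeed, the Weyl group element describing the ramification then has order $m$ by \cite[Thm.~4.2]{Sp}, so all exponents of $t$ in the irregular type are multiples of $1/m$.

\begin{proposition}\label{prop:all}
Every cohomologically rigid $\Gad$-connection on $\Gm$ which is homogeneous elliptic at $\infty$ and has real exponents at $0$ is isomorphic to the connection \eqref{eq:inner} of a rigid graded datum.
\end{proposition}
\begin{proof}
Let $\gamma\in\Gad(\C(\!(t^{-1/e})\!))$ carry the connection to the form in Definition~\ref{def:class}, and let $\sigma$ be the automorphism $t^{1/e}\mapsto e^{2\pi i/e}t^{1/e}$. Then $n=\sigma(\gamma)\gamma^{-1}$ is an isomorphism between two such forms. It induces an element $w$ of the Weyl group of the centralizer of $X_0$, and $w\kappa-\kappa$ is a rational cocharacter. By ellipticity $w$ fixes no nonzero vector. So $\kappa$ is rational, and after enlarging $e$ we may assume $\kappa=0$. Now $n$ is constant and of finite order, say $n=\exp(2\pi ix)$ with $x$ rational in a Cartan subalgebra $\ft$. Put $\theta=\Ad n$. Then $X_0\in\fg_\nu$, and $t^{-x}\gamma$ is $\sigma$-invariant. Our connection is therefore isomorphic to $d+(x+\nu X_0(t))\,dt/t$ over $\C(\!(t^{-1})\!)$.

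A regular singular connection over $\C(\!(t)\!)$ is determined by its monodromy. So ours is isomorphic to $d+(y+\Ad(t^{-y})N_0)\,dt/t$, where $y\in\ft$ is real and $N_0$ is nilpotent and fixed by $\exp(2\pi iy)$.

Choose Iwahori subgroups containing $\exp\ft$ in the parahoric subgroup of $x$ at $\infty$ and in that of $y$ at $0$. By the Birkhoff decomposition, $\Gad$-bundles on $\PP^1$ with Iwahori structures at $0$ and $\infty$ are classified by the extended affine Weyl group. Hence, after moving $(y,N_0)$ by an element of that group, there is a trivialization over $\Gm$ which differs from the two formal ones by elements of the two parahoric subgroups. Put $\mu=(x-y)/\nu$ and apply $t^x$. The connection takes the form \eqref{eq:withY}. The condition at $\infty$ says that $Y$ has degrees less than $\nu$ and that $X$ is conjugate to $X_0$ under the centralizer of $n$. The condition at $0$ says that $t^\nu X+Y\in\fq$, and that $N+\bar Y$ is conjugate in $\fl$ to $N_0/\nu$. In particular $(\theta,\nu,X,\mu)$ is a graded datum.

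By cohomological rigidity, the centralizer of $N+\bar Y$ in $\fl$ has dimension $\nu|\Phi|$. By \eqref{eq:curve}, $N$ lies in the closure of its nilpotent orbit, and by Lemma~\ref{lem:count} it cannot lie in the boundary. So $N$ is conjugate to $N+\bar Y$, the datum is rigid, and Lemma~\ref{lem:normal} applies.
\end{proof}

\section{Homogeneous harmonic bundles and twistor $\cD$-modules}

We first recall what we need about harmonic bundles on $\C^*\subset\PP^1$, with coordinate $s$. A section has \emph{order at most $\alpha$} at $0$ if its norm is $O(|s|^{-\alpha-\epsilon})$ for every $\epsilon>0$, and similarly at $\infty$. A harmonic bundle $(E,\bar\partial,\varphi,h)$ defines a holomorphic bundle $\cE$ on $\C_z\times\C^*_s$. Its holomorphic structure is $\bar\partial+z\varphi^\dagger$, and it carries the $z$-connection $z\partial_h+\varphi$.

\begin{enumerate}[(H1)]
\item A good filtered Higgs bundle which is a direct sum of stable ones of degree zero has a harmonic metric inducing its filtrations. Such metrics are preserved by tensor products and duals. Every morphism between these filtered Higgs bundles commutes with $\partial_h$ and $\varphi^\dagger$ (\cite{Si90,BB,Mo21}).
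\item Suppose that $\varphi$ is logarithmic at $0$, with nilpotent residue. Then $\cE$ has locally free extensions $\cP_\alpha\cE$ to $\C_z\times\C_s$, consisting for each value of $z$ of the sections of order at most $\alpha$. The $z$-connection is logarithmic on them. Its residue on $\Gr_\alpha^\cP\cE$ is $-\alpha z$ plus a nilpotent endomorphism, whose Jordan type does not depend on $z$ (\cite{Si90,Mo07}).
\item Suppose in addition that the residue at $\infty$ vanishes. Then $\cE$ has canonical locally free extensions $\cQ_\alpha\cE$ across $s=\infty$, which restrict to the filtered Higgs bundle for $z=0$. Together with the $\cP_\alpha\cE$, they define the algebraic structure of the pure twistor $\cD$-module of the harmonic bundle (\cite{Mo11}, in particular Ch.~11).
\end{enumerate}

Fix a graded datum, not necessarily rigid, and put $\eta=e^{2\pi i\nu}$. To a representation $V$ of $G$ we attach the trivial bundle $E_V$ with fibre $V$ and Higgs field $\varphi=X\,ds$. We filter it at $0$ by the lattices $\bigoplus_p\cO\,s^{\lceil p-\alpha\rceil}V(p)$, so that $V(p)$ has order $p$. At $\infty$ we give the nonzero constant sections order $0$. Since $X\in F_1\fg$, the Higgs field is logarithmic at $0$, and its graded residue is $N$. Since $X$ is semisimple, it is good at $\infty$, with residue zero. The construction is compatible with tensor products.

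\begin{lemma}\label{lem:stable}
The filtered Higgs bundle $E_V$ is a direct sum of stable ones of degree zero.
\end{lemma}
\begin{proof}
The automorphism $\theta$ and the maximal compact subgroup of $\exp(\ad\fc)$ generate a compact subgroup of $\Aut(\fg)$. It preserves a compact real form $\fk$. For a $\fk$-invariant Hermitian metric on $V$, the operator $X$ is normal. There is a unique $\mu'\in i\fk$ which defines the same filtrations as $\mu$, and by uniqueness it is fixed by $\theta$. Since $\fc_0=0$, we have $\mu'\in\fc^\perp=[X,\fg]$.

Let $W\subset V$ be an $X$-stable subspace of dimension $r$, and let $w$ span $\bigwedge^rW$. The orthogonal projector $\pi$ onto $W$ commutes with $X$, so that
\[
\langle\mu'w,w\rangle/\langle w,w\rangle=\tr(\pi\mu')=0.
\]
Write $p(w)$ for the least $p$ with $w\in F_p\bigwedge^rV$. It follows that $p(w)\ge0$, with equality if and only if $W$ is stable under $\mu'$.

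Decompose $V$ orthogonally into minimal subspaces stable under $X$ and $\mu'$. This splits $E_V$ into filtered Higgs bundles of degree zero. Consider a nonzero proper Higgs subbundle of one summand. Its determinant is generated on $\C^*$ by a Laurent polynomial $\sum_{j\le J}s^jw_j$, with $w_J\neq0$. Its degree is minus the sum of the orders of this section at $0$ and $\infty$, that is,
\[
-\max_j\bigl(p(w_j)-j\bigr)-J\le-p(w_J).
\]
The vector $w_J$ represents the limit of the fibres as $s\to\infty$, which is an $X$-stable subspace. By minimality it is not stable under $\mu'$, so the degree is negative.
\end{proof}

By (H1), each $E_V$ has a harmonic metric $h$. The operators $\partial_h$ and $\varphi^\dagger$ do not depend on its choice. They are functorial in $V$ and compatible with tensor products, so $\partial_h-\partial$ and $\varphi^\dagger$ come from one-forms with values in $\fg$. We write $\cE_V$ for the resulting bundle on $\C_z\times\C^*_s$.

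The harmonic equation does not change when $\varphi$ is multiplied by a number of modulus one. Hence the rotations of $s$ take harmonic metrics of $E_V$ to harmonic metrics, and so does $\theta$ if $V$ is a $\theta$-module. All these metrics have the same $\partial_h$ and $\varphi^\dagger$. We may therefore average, and assume that $h$ is invariant. The sections of $\cE_V$ then have the symmetries
\begin{equation}\label{eq:sym}
\sigma(z,s)\longmapsto\sigma(cz,cs)\quad(|c|=1),\qquad
\sigma(z,s)\longmapsto\theta^{-1}\sigma(z,\eta s),
\end{equation}
which preserve the extensions in (H2) and (H3). We refer to the first ones as rotations.

\begin{lemma}\label{lem:int}
The twistor structure on $\cE_V$ is integrable, in such a way that $\nabla_{z\partial_z}+\nabla_{s\partial_s}$ annihilates the sections which are invariant under rotation.
\end{lemma}
\begin{proof}
The rotations are generated by $i\xi$, where $\xi=z\partial_z+s\partial_s-\bar s\partial_{\bar s}$. They preserve the holomorphic structure and the relative connection $\nabla=\partial_h+z^{-1}\varphi$. So $\xi$ acts on $\cE_V$ and commutes with $\nabla_{s\partial_s}$. Setting $\nabla_{z\partial_z}=\xi-\nabla_{s\partial_s}$, we get a flat connection for which $z^2\nabla_{\partial_z}$ has no pole. The sesquilinear pairing of the twistor structure is $h(\sigma(z,s),\sigma'(-z,s))$ for $|z|=1$. It is compatible with the relative connection and with the rotations, hence with the full connection.
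\end{proof}

\begin{proposition}\label{prop:frame}
There are a smooth map $g:\C_z\times\C_s^*\to G$ and elements $Y^{(i)}\in\fq_{(1-i)\nu}$, for $i\ge1$, with the following properties for every $V$.
\begin{enumerate}[(i)]
\item The map $v\mapsto gv$ is a holomorphic trivialization of $\cE_V$, compatible with its algebraic structure. It is invariant under rotation, and $g(z,\eta s)=\theta(g(z,s))$.
\item In this trivialization, $z\nabla_{s\partial_s}$ and $-z^2\nabla_{\partial_z}$ both have the matrix
\[
M(z,s)=sX-z\mu+\sum_{i\ge1}z^is^{1-i}Y^{(i)},
\]
and $N+\sum z^i\bar Y^{(i)}$ has the same Jordan type as $N$ for all $z$.
\end{enumerate}
If the datum is rigid, one can take all $Y^{(i)}=0$.
\end{proposition}
\begin{proof}
Take first a faithful representation $V$ of the reductive group $G\rtimes\langle\theta\rangle$. By (H2) and Cartan's Theorem~B, each $v\in V(p)$ extends from $z=0$ to a section of $\cP_p\cE_V$. We average over the compact group generated by \eqref{eq:sym}. This gives a map $g$ with values in $\End(V)$ which has the symmetries in (i), such that $g(0,s)=1$ and $gv\in\cP_p\cE_V$ for $v\in V(p)$.

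A holomorphic function on $\C\times\C^*$ which is invariant under rotation is an entire function of $u=z/s$. If it has order at most $\alpha$ at $s=0$ for $z=1$, it is a polynomial in $u$ of degree at most $\alpha$. Since $\tr\mu=0$, we get $\det g=1$. By Cramer's rule, the dual frame and all tensor frames satisfy the corresponding bounds on their orders. We draw two conclusions, for $V$ and for any tensor construction on it. First, $\cP_\alpha\cE_V$ is generated by the $s^{\lceil p-\alpha\rceil}gV(p)$. Second, a section of $\cP_\alpha\cE_V$ which is invariant under rotation has the form
\begin{equation}\label{eq:expansion}
g\sum_{i\ge0}u^iv_i,\qquad v_i\in F_{\alpha-i}V .
\end{equation}

We now modify $g$ so that it takes values in $G$. Choose an element $b$ of a finite sum of tensor constructions, whose stabilizer in $\GL(V)$ is $G\rtimes\langle\theta\rangle$. By (H1), it is a holomorphic section of constant norm. So \eqref{eq:expansion} gives $g^{-1}b=b+\sum_{i\ge1}u^ib_i$, with $b_i\in F_{-i}$ and $\theta b_i=\eta^{-i}b_i$. This curve lies in the orbit $\GL(V)b$. Its first nonzero coefficient $b_i$ is therefore $Ab$ for some $A\in\End(V)$. The map $A\mapsto Ab$ commutes with $\mu$ and $\theta$, so we can choose $A\in F_{-i}\End(V)$ with $\theta(A)=\eta^{-i}A$. Replacing $g$ by $g\exp(u^iA)$ removes $b_i$ and preserves the other properties of $g$. Since $F_{-i}=0$ for large $i$, we reach $g^{-1}b=b$ after finitely many steps. Then $g$ takes values in $G$, by connectedness. Every representation of $G$ is a summand of a sum of tensor constructions on $V$, so the two conclusions above now hold for all representations.

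For $v\in V(p)$, the section $s^{-1}z\nabla_{s\partial_s}(gv)$ is invariant under rotation and lies in $\cP_{p+1}\cE_V$. The matrix of $z\nabla_{s\partial_s}$ has values in $\fg$, is compatible with the second symmetry in \eqref{eq:sym}, and equals $sX$ for $z=0$. By \eqref{eq:expansion} it has the form $M(z,s)$, where we have separated the term $-\mu\in\fq_0$ from $Y^{(1)}$. Lemma~\ref{lem:int} gives the matrix of $z^2\nabla_{\partial_z}$. In our frame, the residue on $\Gr^\cP_\alpha\cE_V$ is $-\alpha z+N+\sum z^i\bar Y^{(i)}$. So (H2) completes the proof of (ii).

It remains to check the algebraic structure at $\infty$. Extend a basis of $V$ to sections of $\cQ_0\cE_V$ near $(z,s)=(0,\infty)$, and average them over the rotations. The result is a local frame of $\cQ_0\cE_V$. It differs from $g$ by a holomorphic function of $u$ with value $1$ at $u=0$. So $g$ is a frame of $\cQ_0\cE_V$ near $(0,\infty)$. The polar parts of $g$ and $g^{-1}$ in local frames of $\cQ_0\cE_V$ depend holomorphically on $z$, hence they vanish for all $z$. This proves (i).

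Finally, let the datum be rigid. For $z=1$ and $s=t^\nu$, the connection in (ii) satisfies the hypotheses of Lemma~\ref{lem:normal}. Hence a product of gauge transformations $\exp(s^{-i}Z)$, with $i\ge1$ and $Z\in\fq_{-i\nu}$, removes the $Y^{(i)}$. We replace $s^{-i}$ by $u^i$ in this product. The resulting change of frame preserves (i), and by homogeneity it removes the $Y^{(i)}$ for all $z$.
\end{proof}

\section{Rescaling and the irregular Hodge filtration}

We recall the conditions of \cite[Ch.~2]{Sa}, for a smooth, algebraic, integrable pure twistor $\cD$-module on $\Gm$ with underlying connection $\cH$. Its \emph{rescaling} is obtained by pulling back the bundle, the connection and the flat pairing along $(z,t,\tau)\mapsto(z/\tau,t)$. We speak of a \emph{variation of irregular Hodge structure} if the following conditions hold.
\begin{enumerate}[(a)]
\item The rescaling is an algebraic integrable twistor $\cD$-module on $\Gm\times\Gm$.
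\item Along $\Gm\times\{\tau=0\}$ it has a regular $V$-filtration. This is an increasing exhaustive filtration by $\cO$-coherent submodules $U_\alpha$, indexed discretely by $\R$ and stable under $z\partial_t$ and $z\tau\partial_\tau$. It satisfies $\tau U_\alpha=U_{\alpha-1}$, the module $\Gr^U_\alpha$ has no $z$-torsion, and $z\tau\partial_\tau+\alpha z$ is nilpotent on $\Gr^U_\alpha$.
\item Each $U_\alpha/(\tau-z)U_\alpha$ is a graded submodule of $\cH[z^{\pm1}]$.
\end{enumerate}
The filtration $U_\bullet$ is unique, and the irregular Hodge filtration is defined by
\[
U_\alpha/(\tau-z)U_\alpha=\bigoplus_{j\in\Z}z^j\Firr_{\alpha+j}\cH .
\]
An irreducible connection determines such a structure, if there is one, up to a shift of the weight and a real shift of the filtration (\cite[Thm.~1.4.4]{Mo11} and \cite[Rem.~1.40]{Sa}).

\begin{theorem}\label{thm:main}
Let $(\theta,\nu,X,\mu)$ be a rigid graded datum. For every $\theta$-module $V$, the connection $\cH_V$ underlies a variation of irregular Hodge structure, compatibly with tensor products. Its irregular Hodge filtration is
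\[
\Firr_\alpha\cH_V=\bigoplus_{k\in\Q}t^k\,(V_k\cap F_\alpha V).
\]
In particular, the jumping numbers are the eigenvalues $p$ of $\mu$ on $V$, and the irregular Hodge numbers are the dimensions of the $V(p)$.
\end{theorem}
\begin{proof}
Choose $e$ such that $\theta^e=1$ on $\fg$ and on $V$. We pull back the harmonic bundle $E_V$ to the cyclic cover of $\Gm$ with coordinate $t^{1/e}$, by means of $s=t^\nu$. The second symmetry in \eqref{eq:sym} lets it descend to $\Gm$. By Lemma~\ref{lem:int} and Proposition~\ref{prop:frame}, we obtain an algebraic integrable pure twistor $\cD$-module. Its underlying module is $\cH_V[z]$, with
\[
z\nabla_{t\partial_t}=zt\partial_t+\nu(t^\nu X-z\mu),\qquad
z^2\nabla_{\partial_z}=z^2\partial_z-(t^\nu X-z\mu).
\]
For $z=1$ this is \eqref{eq:H}. The whole construction is compatible with tensor products.

By Proposition~\ref{prop:frame}, the bundle $\cE_V$ with its connection is an inverse image under $(z,s)\mapsto z/s$. The same is then true of its flat pairing. Replacing $z$ by $z/\tau$ has therefore the same effect as replacing $s$ by $\tau s$. So on the cyclic cover, the rescaling is the inverse image of the twistor $\cD$-module of $E_V$ under the smooth map $(t^{1/e},\tau)\mapsto\tau t^\nu$. Algebraic integrable twistor $\cD$-modules are preserved by smooth inverse images, finite direct images and direct summands (\cite[Ch.~14]{Mo15}). This gives (a).

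The rescaled module is $\cH_V[z,\tau^{\pm1}]$. On it we have
\[
z\nabla_{t\partial_t}=zt\partial_t+\nu(\tau t^\nu X-z\mu),\qquad
z\nabla_{\tau\partial_\tau}=z\tau\partial_\tau+\tau t^\nu X-z\mu .
\]
Let $\cH_V(p)=\bigoplus_kt^k(V_k\cap V(p))$, and define
\[
U_\alpha=\bigoplus_p\tau^{\lceil p-\alpha\rceil}\,\cH_V(p)[z,\tau].
\]
These are free $\C[t^{\pm1},z,\tau]$-modules of finite rank, with $\tau U_\alpha=U_{\alpha-1}$, and the graded pieces have no $z$-torsion. Since $X\in F_1\fg$, they are stable under both operators. The piece $\Gr_\alpha^U$ is generated by the elements $\tau^jv$ with $v\in\cH_V(p)$ and $p-j=\alpha$. For such an element,
\[
(z\nabla_{\tau\partial_\tau}+\alpha z)(\tau^jv)=\tau^{j+1}t^\nu Xv\equiv\tau^{j+1}t^\nu Nv\pmod{U_{<\alpha}}.
\]
As $N$ is nilpotent, (b) holds. Finally,
\[
U_\alpha/(\tau-z)U_\alpha=\bigoplus_pz^{\lceil p-\alpha\rceil}\cH_V(p)[z]
=\bigoplus_{j\in\Z}z^j\bigoplus_{p\le\alpha+j}\cH_V(p).
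\]
This proves (c) and the formula for the filtration.
\end{proof}

\begin{corollary}\label{cor:all}
Consider a cohomologically rigid $\Gad$-connection on $\Gm$ which is homogeneous elliptic of slope $\nu$ at $\infty$ and has real exponents at $0$. In every representation $V$, it underlies a variation of irregular Hodge structure. It can be written in the form \eqref{eq:inner}, and in that trivialization
\[
\Firr_\alpha=\cO_{\Gm}\otimes\bigoplus_{\chi(x-y)\le\nu\alpha}V^\chi,
\]
where the $V^\chi$ are the weight spaces of $\ft$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:all} with Theorem~\ref{thm:main}, and note that $t^x$ commutes with $\mu=(x-y)/\nu$.
\end{proof}

\section{Application to $\theta$-connections and Coxeter connections}

From now on $\fg$ is simple. Let $\theta$ have order $m$. A vector $X\in\fg_{1/m}$ is stable in the sense of invariant theory if and only if it satisfies condition (i) of Definition~\ref{def:datum}. The gradings which admit such vectors are classified in \cite{RLYG}. The following criterion applies to inner and outer gradings alike.

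\begin{lemma}\label{lem:facet}
Let $X\in\fg_{1/m}$ be stable. Let $\mu\in\fg_0$ be semisimple with real eigenvalues, such that $\fg_{i/m}\subset F_i\fg$ for all integers $i\ge0$. Then $(\theta,1/m,X,\mu)$ is a rigid graded datum.
\end{lemma}
\begin{proof}
The hypothesis says that $\fq_k=\fg_k$ for $k\ge0$. So we have a graded datum with $\nu=1/m$, and $\fq_j^+=0$ for $j\le0$. For such $j$ we get $\dim\fq'_j\le\dim\fl_{j-\nu}\le\dim\fq_{j-\nu}$. By \eqref{eq:inj}, the first equality in \eqref{eq:surj} follows. The second one is trivial, because $\fg_j=0$ for $0<j<1/m$.
\end{proof}

Now let $\theta=\exp(2\pi i\ad x)$, with $x$ in the closed fundamental alcove. The Kac coordinates $s_0,\dots,s_r$ of $\theta$ are $m$ times the values of the simple affine roots at $x$. Thus $mx=\sum_{i\ge1}s_i\omega_i^\vee$, where the $\omega_i^\vee$ are the fundamental coweights.

\begin{theorem}\label{thm:theta}
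Let $X\in\fg_{1/m}$ be stable, and let $\nabla=d+(y+X(t))\,dt/t$. Assume one of the following.
\begin{enumerate}[(i)]
\item The point $y$ lies in the closure of the facet containing $x$. This allows $y=0$ if $s_0>0$.
\item We have $y=0$, and the $\theta$-connection $\nabla$ is cohomologically rigid.
\end{enumerate}
Then, in every representation $V$ of $G$, the connection $\nabla$ underlies a variation of irregular Hodge structure. The bundle $\Firr_\alpha$ is spanned by the weight spaces $V^\chi$ with $m\chi(x-y)\le\alpha$. For $y=0$, the irregular Hodge numbers are therefore given by
\[
\sum_\alpha\operatorname{rk}\bigl(\Gr^{\Firr}_\alpha\bigr)\,q^\alpha
=\tr\bigl(q^{\,s_1\omega_1^\vee+\dots+s_r\omega_r^\vee}\,\big|\,V\bigr).
\]
\end{theorem}
\begin{proof}
The connection is \eqref{eq:inner} for $(\theta,1/m,mX,m(x-y))$. In case (i), every affine root which is nonnegative at $x$ is nonnegative at $y$. This is the hypothesis of Lemma~\ref{lem:facet}. In case (ii), the eigenvalues of $mx$ on $\fg_{1/m}$ are at most $m$ and are congruent to $1$ modulo $m$. They are thus at most $1$, so we have a graded datum, and it is rigid by assumption. In both cases Theorem~\ref{thm:main} applies.
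\end{proof}

For $y=0$ and $s_0>0$, the rigidity used here is known from \cite{Ch,CY}. For $x=\rho^\vee/h$ and $y=0$ we recover the Hodge numbers of \cite{QSS}.

\begin{remark}\label{rem:so7}
For the Frenkel--Gross connection, the Hodge numbers are the dimensions of the nonzero graded pieces of the monodromy weight filtration. This fails for other rigid $\theta$-connections. Let $V$ be the standard representation of $\mathfrak{so}_7$, and choose $\mu$ such that $V(-1)$, $V(0)$, $V(1)$ have dimensions $2$, $3$, $2$. Put $\nu=1/2$ and $\theta=\exp(\pi i\ad\mu)$, so that $\fl=\fg$. An element $X\in\fg_{1/2}$ is given by maps $A:V(-1)\to V(0)$ and $B:V(1)\to V(0)$, and $X^2$ acts on $V(0)$ as $-(AB^*+BA^*)$.

Choose a symmetric operator $S$ on $V(0)$ with distinct nonzero eigenvalues. Since two conics meet, there is a vector $v\ne0$ with $(v,v)=(Sv,v)=0$. Let $A$ have image $v^\perp$. Then $S=AB^*+BA^*$ for some $B$. The resulting $X$ is regular semisimple, and $\theta$ acts as $-1$ on its centralizer, which is spanned by $X,X^3,X^5$. The operator $A^*A$ has rank one, so $N$ has Jordan type $(3,2,2)$. Its centralizer has dimension $9=|\Phi|/2$, and the datum is rigid. The Hodge numbers are $2,3,2$, whereas the weight filtration of $N$ gives $1,2,1,2,1$.
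\end{remark}

We finish with the slopes whose denominator is the Coxeter number $h$. Here the answer can be read directly from the monodromy.

\begin{theorem}\label{thm:coxeter}
Consider a connection as in Corollary~\ref{cor:all}, of slope $d/h$ with $d$ prime to $h$. Let $y$ be a point of the closed fundamental alcove such that the semisimple part of the monodromy at $0$ is conjugate to $\exp(-2\pi iy)$. Then, in every representation, the jumping numbers of the irregular Hodge filtration, with their multiplicities, are the eigenvalues of
\[
\frac{\rho^\vee-hy}{d}.
\]
\end{theorem}
\begin{proof}
Take the rigid datum given by Proposition~\ref{prop:all}. The automorphism $\theta$ acts on $\fc$ by a Weyl group element which has a regular eigenvector for a primitive $h$-th root of unity. This is a Coxeter element, by \cite[Thm.~4.2]{Sp}. By \cite{Ko}, we may then take $x=\rho^\vee/h$. We have $\fg_0=\ft$, and $\fc_{1/h}$ is spanned by a sum of nonzero root vectors, one for each simple affine root.

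By \eqref{eq:surj} we have $\fq^+_{-1/h}\subset[X,\fg]=\fc^\perp$. Taking annihilators gives $\fc_{1/h}\subset\fq_{1/h}$. So every simple affine root is nonnegative at $y'=x-\nu\mu$. By \eqref{eq:inner}, the semisimple part of the monodromy is conjugate to $\exp(-2\pi iy')$. Hence $y$ and $y'$ differ by an element of the extended affine Weyl group which preserves the alcove, and such an element fixes $x$. It follows that $\mu$ is conjugate to $(x-y)/\nu$, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

In particular, the rigid homogeneous Coxeter connections with unipotent monodromy have the Hodge numbers of $\rho^\vee/d$. The case $d=h+1$ is the Airy connection of \cite{KS}, for an arbitrary simple group. For $\mathfrak{sl}_n$ and $d=1$, the formula gives the numbers $k-n\alpha_k$ of \cite{CDS}, up to a common shift.

\end{document}
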